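\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\let\eps\varepsilon
\let\thet\vartheta
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Kreck--Stolz Invariants of Eschenburg Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
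We compute the Kreck--Stolz invariants of all Eschenburg spaces. This completes their classification up to homeomorphism and diffeomorphism, which was known only under Kruggel's condition~(C). The homeomorphism type is governed by elementary congruences, and one generalised Dedekind sum determines the smooth structure. We then vary the defining circle inside a two-torus and show that every Eschenburg space is diffeomorphic to infinitely many others. As a consequence, its moduli spaces of metrics of nonnegative sectional curvature and of positive Ricci curvature have infinitely many components.
\end{abstract}

\maketitle

Eschenburg spaces are the quotients of $SU(3)$ by free two-sided circle actions. Infinitely many of them have metrics of positive sectional curvature~\cite{E1}, which makes them a standard testing ground for the relation between curvature and smooth topology. By a theorem of Kreck and Stolz~\cite{KS1}, they are classified by the order of their fourth cohomology group and by three invariants $s_1,s_2,s_3\in\Q/\Z$, which can be expressed through eta-invariants. The difficulty is to compute these invariants.

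This was done for the homogeneous Aloff--Wallach spaces in~\cite{KS1}, for a further subfamily by Astey, Micha and Pastor~\cite{AMP}, and by Kruggel~\cite{Kr} under an arithmetic hypothesis known as condition~(C). Chinburg, Escher and Ziller~\cite{CEZ} found that (C) fails for many spaces, including positively curved ones, and recorded the classification of the remaining spaces as an open problem. The same gap affects the enumeration in~\cite{GZ}. Even where Kruggel's formulas apply, they involve long trigonometric sums for each invariant; see~\cite{Bu}.

In this paper we solve the classification problem in general. We also compute the rational refinement of $s_1$ that detects components of moduli spaces of metrics.

\subsection*{Eschenburg spaces}
Let $\cP$ be the lattice of pairs $p=(k,l)\in\Z^3\times\Z^3$ with $\sum k_i=\sum l_i$. The circle acts on $SU(3)$ by
\[
z\cdot g=\diag(z^{k_1},z^{k_2},z^{k_3})\,g\,\diag(z^{-l_1},z^{-l_2},z^{-l_3}).
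\]
The matrix entry $g_{ij}$ has weight $A_{ij}=k_i-l_j$. The action is free if and only if any two entries of $A=(A_{ij})$ in different rows and different columns are coprime. In that case we call $p$ \emph{admissible} and write $E_p$ for the quotient. The bi-invariant metric of $SU(3)$ induces the \emph{normal metric} $g_p$ on $E_p$.

With $\sigma_i$ the elementary symmetric polynomials, put
\[
r=\sigma_2(k)-\sigma_2(l),\qquad d=\sigma_3(k)-\sigma_3(l),\qquad \delta(k)=\sum_{i<j}(k_i-k_j)^2 .
\]
Then $r$ is odd and $H^4(E_p)\cong\Z/r$. A \emph{line} is a row or a column of $A$. To a line we attach the product $w$ of its entries and an integer $q$, namely
\[
\begin{aligned}
w&=d-l_jr,& q&=\delta(l)-4r&&\text{for the $j$-th column,}\\
w&=d-k_ir,& q&=\delta(k)+4r&&\text{for the $i$-th row.}
\end{aligned}
\]
Condition~(C) asks for a line with pairwise coprime entries. We do not assume it.

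\subsection*{The invariants}
For a metric $g$ without harmonic spinors, $s_1$ has a lift $\bar s(M,g)\in\Q$. Up to sign, this is the $s$-invariant of~\cite{KS2}; see Section~\ref{sec:inv}.

After permuting the parameters and possibly swapping $k$ with $l$, we may assume that the first column of $A$ has no zero entry (Lemma~\ref{lem:lines}). Write $a_i=A_{i1}$ and $b_i=A_{i2}$. Let $\eps\in\R^3$ be small, with the numbers $\eps_i/a_i$ distinct. For $1\le i\le3$ and $0<j<|a_i|$, put $\thet=(\pi j-\eps_i)/a_i$, and let $\alpha_1,\dots,\alpha_4$ be the four angles $a_h\thet+\eps_h$ and $b_h\thet+\eps_h$ with $h\ne i$. We define
\[
\Delta=\lim_{\eps\to0}\;\sum_{i=1}^3\frac1{a_i}\sum_{j=1}^{|a_i|-1}
\frac{14+\cos\alpha_1\cos\alpha_2\cos\alpha_3\cos\alpha_4}{\sin\alpha_1\sin\alpha_2\sin\alpha_3\sin\alpha_4}.
\]
If the $a_i$ are pairwise coprime, one may set $\eps=0$ and obtains sums of the kind studied in~\cite{Za}. In general, individual terms have poles of order at most two in $\eps$, and these poles cancel.

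\begin{Thm}\label{Thm:A}
Let $p$ be admissible, and let $w\ne0$ and $q$ belong to the first column. Then the limit $\Delta$ exists, and
\[
\bar s(E_p,g_p)=\frac{q^2}{896\,rw}+\frac{\Delta-\sign(rw)}{224}.
\]
In particular, $s_1(E_p)$ is the class of this number in $\Q/\Z$.
\end{Thm}

The other two invariants need no Dedekind sums. Although (C) may fail, for each prime there is a line whose entries are not divisible by it. We can therefore compute one prime at a time.

\begin{Thm}\label{Thm:B}
Let $p$ and $p'$ be admissible.
\begin{enumerate}
\item For each line with $w\ne0$,
\[
s_2(E_p)\equiv\frac{2-q}{48\,rw}\quad\text{and}\quad s_3(E_p)\equiv\frac{8-q}{12\,rw}\mod\Z[1/w].
\]
These congruences determine $s_2$ and $s_3$.
\item There is an orientation preserving homeomorphism $E_p\to E_{p'}$ if and only if
\[
|r|=|r'|,\qquad \frac dr\equiv\frac{d'}{r'}\mod\Z,\qquad s_2(E_p)=s_2(E_{p'}).
\]
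\item There is an orientation preserving diffeomorphism if and only if, in addition, the two numbers given by Theorem~\ref{Thm:A} agree modulo $\Z$.
\end{enumerate}
\end{Thm}

Replacing $p$ by $-p$ reverses the orientation, so the unoriented classification follows as well.

\subsection*{Moving the circle}
Our approach is modelled on the computation of nu-invariants by Goette, Nordstr\"om and Zagier~\cite{GNZ}, which builds on~\cite{Go}. They collapse the fibres of a Seifert fibration, so that eta-invariants localise to generalised Dedekind sums along the singular strata of the base. They then control the passage from one circle to another inside a two-torus.

We use both ideas, but replace the analysis of adiabatic limits by the index theorem on an orbifold disc bundle. Theorems~\ref{Thm:A} and~\ref{Thm:B} come from a Seifert fibration with fibre $S^3$ over a weighted projective plane. This fibration underlies Kruggel's work too, where (C) ensures that the singularities are isolated.

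For the next result we move the defining circle inside a two-torus, chosen so that $r$ does not change. The resulting spaces all fibre over one orbifold, and their invariants become affine functions along an arithmetic progression.

\begin{Thm}\label{Thm:C}
For every Eschenburg space $E$ there are Eschenburg spaces $E_{p_1},E_{p_2},\dots$, all diffeomorphic to $E$, with $|\bar s(E_{p_j},g_{p_j})|\to\infty$. The moduli spaces of metrics on $E$ with nonnegative sectional curvature and with positive Ricci curvature both have infinitely many connected components.
\end{Thm}

The first simply connected manifolds with infinitely many components of nonnegatively curved metrics are due to Dessai, Klaus and Tuschmann~\cite{DKT}. Goodman~\cite{Gd} proved the same property for certain Eschenburg and Aloff--Wallach spaces that are diffeomorphic to sphere bundles. Theorem~\ref{Thm:C} covers all of them.

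\subsection*{Scope}
The sum $\Delta$ is needed only to distinguish smooth structures, and we do not know an elementary expression for it. Theorem~\ref{Thm:C} makes no claim about the moduli space of positively curved metrics. We do not treat the Bazaikin spaces.

\subsection*{Organisation}
Section~\ref{sec:inv} recalls the invariants and computes them from orbifold coboundaries. Theorem~\ref{Thm:A} is proved in Section~\ref{sec:s1}, and Theorem~\ref{Thm:B} in Section~\ref{sec:class}. In Section~\ref{sec:torus} we move the circle and prove Theorem~\ref{Thm:C}.

\section{Kreck--Stolz invariants and orbifold coboundaries}\label{sec:inv}

\subsection{The invariants}
Let $M$ be a closed, oriented, simply connected spin $7$-manifold. We say that $M$ has \emph{type $r$} if $H^2(M)=\Z u$, $H^3(M)=0$, and $H^4(M)\cong\Z/r$ is finite and generated by $u^2$. The space $E_p$ has type $r$, where $u$ is the Chern class of $SU(3)\to E_p$; see~\cite{E2}. For the oddness of $r$, see~\cite{Kr,CEZ}.

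If $W$ is a compact oriented $8$-orbifold with boundary $M$, then $H^4(W,M;\Q)\cong H^4(W;\Q)$. Hence products of two classes of degree four can be evaluated on $[W,M]$. We write $\langle\,\cdot\,\rangle$ for this evaluation, applied to the component of degree eight.

There is a smooth spin coboundary $W_0$ over which $u$ extends to a class $z$. The Kreck--Stolz invariants are
\begin{equation}\label{eq:KS}
s_1=\frac{\langle p_1^2\rangle}{896}-\frac{\sign W_0}{224},\qquad
s_{m+1}=\frac{m^4\langle z^4\rangle}{24}-\frac{m^2\langle z^2p_1\rangle}{48}\quad(m=1,2),
\end{equation}
taken in $\Q/\Z$.

\begin{thm}[Kreck--Stolz \cite{KS1}]\label{thm:KS}
Two manifolds of type $r$ are orientation preservingly diffeomorphic if and only if they have the same $s_1$, $s_2$, $s_3$. They are orientation preservingly homeomorphic if and only if they have the same $28s_1$, $s_2$, $s_3$.
\end{thm}

Let $g$ be a metric on $M$ without harmonic spinors. Extend it over $W_0$ with a product collar, and put
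\[
\bar s(M,g)=\frac{\langle p_1^2\rangle}{896}-\frac{\sign W_0}{224}-\ind D_{W_0}\in\Q ,
\]
where the Dirac operator carries the boundary conditions of~\cite{APS}. This number is independent of $W_0$ and locally constant in $g$, and its absolute value is invariant under diffeomorphisms; see~\cite{KS2}.

By the Lichnerowicz formula, $\bar s$ is defined if $\scal\ge0$ and $\scal\not\equiv0$. Since $M$ has no flat metric, this includes all metrics of nonnegative sectional curvature.

\subsection{Orbifold coboundaries}
Let a torus $T$ act on a compact manifold $X$ with finite stabilisers, and freely on $\partial X$. Assume that $W=X/T$ is an oriented $8$-orbifold with boundary $M$. Let $H\to W$ be a line bundle whose Chern class $z$ extends $u$. Let $W$ carry a spin$^c$ structure that reduces to the spin structure over $M$, and let $c$ be its Chern class.

For $1\ne\gamma\in T$, the set $W^\gamma=X^\gamma/T$ is a closed orbifold in the interior of $W$. We write $\cD_m(\gamma)$ for the orbifold integral over $W^\gamma$ of the Lefschetz integrand of the spin$^c$ Dirac operator twisted by $H^m$. The corresponding integral for the signature operator is denoted by $\cS(\gamma)$. Only finitely many $\gamma$ contribute.

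\begin{prop}\label{prop:orb}
Extend $g$ over $W$ with a product collar, and let the spin$^c$ connection be trivial on the collar. Then
\begin{align}
\bar s(M,g)&=\Bigl\langle\hat A\,e^{c/2}+\frac L{224}\Bigr\rangle-\frac{\sign W}{224}
+\sum_{\gamma\ne1}\Bigl(\cD_0(\gamma)+\frac{\cS(\gamma)}{224}\Bigr)-\ind D_W,\label{eq:orb1}\\
s_{m+1}(M)&\equiv\bigl\langle\hat A\,e^{c/2}(e^{mz}-1)\bigr\rangle
+\sum_{\gamma\ne1}\bigl(\cD_m(\gamma)-\cD_0(\gamma)\bigr)\mod\Z .\label{eq:orb2}
\end{align}
\end{prop}

\begin{proof}
We have $\hat A_2+L_2/224=p_1^2/896$. So $p_2$ occurs in neither bracket, and both are defined.

Form the closed spin$^c$ orbifold $Y=W\cup_M(-W_0)$. By Kawasaki's theorem~\cite{Ka}, the index of each of our operators on $Y$ is the usual characteristic number plus the sum of the corresponding integrals over the $W^\gamma$. The characteristic numbers of $Y$ are the differences of the brackets for $W$ and $W_0$, because $H^3(M;\Q)=H^4(M;\Q)=0$. The signature is additive. So is the Dirac index, because the Dirac operator of $M$ is invertible.

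The formula for $\ind D_Y+\sign Y/224$ now gives~\eqref{eq:orb1}. The integrality of the index twisted by $H^m-1$ gives~\eqref{eq:orb2}.
\end{proof}

\section{Computing the refined invariant}\label{sec:s1}

\subsection{Choosing a line}
A fixed orientation of $SU(3)$ and the orientation of the circle orient all the $E_p$. We choose it so that $E_p$ is the oriented boundary of the orbifold $W$ below.

\begin{lem}\label{lem:lines}
Let $p$ be admissible.
\begin{enumerate}
\item Permuting the $k_i$, permuting the $l_j$, or swapping $k$ with $l$ changes $(E_p,g_p)$ by an orientation preserving isometry.
\item For every prime $\ell$ there is a line with $\ell\nmid w$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), multiply by signed permutation matrices in $SU(3)$, or apply $g\mapsto g^{-1}$. These maps intertwine the circle actions. They preserve the orientation because $SU(3)$ is connected and of even dimension.

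For (2), any two entries divisible by $\ell$ share a line. Hence all such entries lie in a single line, and we take one parallel to it.
\end{proof}

The expressions for $w$ in the introduction follow from $\prod(x-k_i)-\prod(x-l_i)=rx-d$. Swapping $k$ with $l$ turns a row into a column and changes the signs of both $r$ and $w$. It preserves $rw$ and the number $q$ attached to that line. It therefore suffices to treat the first column, assuming $w=a_1a_2a_3\ne0$.

\subsection{The orbifold}\label{sec:W}
Put $\kappa=l_1-l_2$, so that $b_i=a_i+\kappa$. The first two columns of a matrix identify $SU(3)$ with the boundary of
\[
X=\{(\xi,\xi')\in\C^3\times\C^3 : |\xi|=1,\ |\xi'|\le1,\ \xi'\perp\xi\}.
\]
The circle action extends to $X$ with weights $a_i$ on $\xi_i$ and $b_i$ on $\xi'_i$. Its stabilisers are finite.

The quotient $W=X/S^1$ is the disc bundle of a complex orbibundle $\nu$ of rank two over the weighted projective plane $\PP=S^5/S^1$. If $H$ is the line bundle of weight one, then
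\begin{equation}\label{eq:split}
T\PP\oplus\R^2\cong\bigoplus_iH^{a_i},\qquad \nu\oplus H^\kappa\cong\bigoplus_iH^{b_i}.
\end{equation}
We orient $\PP$ so that the orbit direction followed by $T\PP$ gives the standard orientation of $S^5$. Then $\int_\PP z^2=1/w$. This is familiar for positive weights, and conjugating a coordinate changes the sign of both sides. We orient $W$ using the complex structure of $\nu$.

The stable complex structure~\eqref{eq:split} has determinant $H^{2\mu}$, where $\mu=a_1+a_2+a_3+\kappa$. The square root $H^\mu$ defines a spin structure on $W$, so we may take $c=0$.

\begin{lem}\label{lem:numbers}
We have $\langle z^4\rangle=1/(rw)$, $p_1(W)=qz^2$ and $\sign W=\sign(rw)$.
\end{lem}

\begin{proof}
Adding a constant to all six parameters changes neither $A$ nor $r$. Thus we may assume $k=a$ and $l=(0,-\kappa,\sigma_1(a)+\kappa)$. From~\eqref{eq:split},
\[
c_2(\nu)=\bigl(\sigma_2(a)+\kappa\sigma_1(a)+\kappa^2\bigr)z^2=rz^2 .
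\]
The Thom class $U$ spans $H^4(W,E_p;\Q)$, restricts to $rz^2$, and satisfies $U^2[W,E_p]=r/w$. This gives the first and the last claim.

Finally, $p_1(W)=(\sum a_i^2+\sum b_i^2-\kappa^2)z^2$. Since $\sum(k_i-x)^2=\sum(l_i-x)^2-2r$ for all $x$, the coefficient equals $\delta(l)-4r$.
\end{proof}

\begin{lem}\label{lem:ind1}
The orbifold $W$ has a metric with a product collar such that $\ind D_W=0$, and such that the boundary metric is joined to $g_p$ through metrics of nonnegative sectional curvature.
\end{lem}

\begin{proof}
Write $X=SU(3)\times_{SU(2)}D^4$, where $SU(2)$ fixes the first basis vector. Give $D^4$ an $O(4)$-invariant metric of nonnegative curvature that is cylindrical near the boundary. The circle action lifts to an isometric action on $SU(3)\times D^4$, acting on $D^4\subset\C^2$ with weights $0$ and $l_3-l_2$. By O'Neill's formula, the induced metrics on $X$ and $W$ have nonnegative curvature.

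The boundary operator is invertible, so $\ind D_W$ is the $L^2$-index on $W$ with an infinite cylinder attached. A harmonic $L^2$-spinor there is parallel, and hence zero.

The metric on $\partial X=(SU(3)\times S^3)/SU(2)$ tends to the bi-invariant metric as the radius of $S^3$ tends to infinity. This gives the required path.
\end{proof}

\subsection{The contribution of the singular strata}
For $1\ne\zeta\in S^1$, put $I(\zeta)=\{i:\zeta^{a_i}=1\}$. The circle acts freely on $\partial X$, so $\zeta$ fixes no nonzero vector of $\nu$. Therefore $W^\zeta\subset\PP$ is the weighted projective space spanned by the coordinates in $I(\zeta)$.

\begin{prop}\label{prop:Delta}
The limit $\Delta$ exists and equals $\sum_{\zeta\ne1}\bigl(224\,\cD_0(\zeta)+\cS(\zeta)\bigr)$.
\end{prop}

\begin{proof}
Let $\eps\in\R^3$ act on $X$ by multiplying both $\xi_h$ and $\xi'_h$ by $e^{2\ii\eps_h}$. This action commutes with the circle. It lifts to the spin structure, with $\eps$ acting on $H^\mu$ by $e^{2\ii(\eps_1+\eps_2+\eps_3)}$.

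The Lefschetz integrands on $W^\zeta$ have equivariant extensions. Their integrals depend analytically on $\eps$ near $0$, and take the values $\cD_0(\zeta)$ and $\cS(\zeta)$ at $\eps=0$.

If the $\eps_i/a_i$ are distinct, the zeros of $\eps$ on $W^\zeta$ are the coordinate points $[e_i]$ with $i\in I(\zeta)$. We apply the localisation formula; see~\cite[Chapter~7]{BGV}, and~\cite{Me} for orbifolds. Write $\zeta=e^{2\pi\ii j/a_i}$ with $0<j<|a_i|$. Then $[e_i]$ contributes the isolated fixpoint term of the element $(e^{2\ii\thet},\eps)$, where $a_i\thet+\eps_i=\pi j$, divided by the order $|a_i|$ of the stabiliser.

The coordinates $\xi_h,\xi'_h$ with $h\ne i$ identify the tangent space at $[e_i]$ with $\C^4$. Its complex orientation differs from that of $W$ by $\sign a_i$. Our element rotates the four factors by $2\alpha_1,\dots,2\alpha_4$. It acts on $H^\mu$ by
\[
\exp\Bigl(2\ii\sum_{h=1}^3(a_h\thet+\eps_h)+2\ii\kappa\thet\Bigr)=e^{\ii(\alpha_1+\dots+\alpha_4)} .
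\]
Hence the contributions to $\cD_0(\zeta)$ and $\cS(\zeta)$ are
\[
\frac1{a_i}\prod_{n=1}^4\frac{e^{-\ii\alpha_n}}{1-e^{-2\ii\alpha_n}}=\frac1{16\,a_i\prod_n\sin\alpha_n}
\qquad\text{and}\qquad
\frac1{a_i}\prod_{n=1}^4\cot\alpha_n .
\]
Sum over $\zeta$ and $i$, use $224/16=14$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Insert Lemmas~\ref{lem:numbers} and~\ref{lem:ind1} and Proposition~\ref{prop:Delta} into~\eqref{eq:orb1}.
\end{proof}

\begin{ex}
Consider the Aloff--Wallach space with $k=0$ and $l=(-1,-1,2)$. Then $r=3$, $q=6$, $w=1$ and $\Delta=0$, so $\bar s=1/112$.

For the equivalent choice $l=(2,-1,-1)$ we have $w=-8$, and all of $\PP$ is singular. The three terms of $\Delta$ have double poles, and their sum tends to $11/8$. Theorem~\ref{Thm:A} gives $224\,\bar s=-\frac38+\frac{11}8+1=2$, as it must.
\end{ex}

\section{The classification}\label{sec:class}

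\subsection{Computing one prime at a time}
We keep the notation of Section~\ref{sec:W}.

\begin{lem}\label{lem:integral}
For $\zeta\ne1$ with $I(\zeta)\ne\emptyset$ and all $m\in\Z$, we have $\cD_m(\zeta)\in\Z[\zeta,1/w]$.
\end{lem}

\begin{proof}
Write $I=I(\zeta)$, and put
\[
\Psi(\lambda)=\frac1{\prod_{h\ne i}(1-\lambda^{-b_h})}\quad\text{if }I=\{i\},\qquad
\Psi(\lambda)=\frac{1-\lambda^{-\kappa}}{\prod_{h=1}^3(1-\lambda^{-b_h})}\quad\text{if }|I|\ge2 .
\]
By admissibility, each $b_h$ that occurs here is coprime to some $a_i$ with $i\in I$. Thus $\zeta^{b_h}\ne1$. By~\eqref{eq:split}, the factor that $\nu$ contributes to the holomorphic Lefschetz integrand is $\Psi(\zeta e^z)$.

Integration over $W^\zeta$ sends a power series $\phi(z)$ to $\Res_{z=0}\phi(z)\,dz/\prod_{i\in I}(a_iz)$. Substituting $\lambda=\zeta e^z$, we obtain
\[
\cD_m(\zeta)=\Res_{\lambda=\zeta}\ \frac{\lambda^{m-\mu}\,\Psi(\lambda)}{\prod_{i=1}^3(1-\lambda^{-a_i})}\,\frac{d\lambda}\lambda .
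\]
Now expand in $v$, where $\lambda=\zeta(1+v)$. All factors have coefficients in $\Z[\zeta]$. For $i\in I$, the factor $1-\lambda^{-a_i}$ is $v$ times a series with constant term $a_i$. Every other binomial in the denominator has constant term $1-\zeta'$, where $\zeta'\ne1$ is a root of unity of order dividing $w$. All these constant terms are units in $\Z[\zeta,1/w]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}\,(1)]
The sum over $\gamma$ in~\eqref{eq:orb2} is rational, because the other terms are. By Lemma~\ref{lem:integral} it is integral over $\Z[1/w]$, so it lies in $\Z[1/w]$. By Lemma~\ref{lem:numbers}, the bracket equals $(2m^4-m^2q)/(48rw)$. This proves the congruences for the first column. They hold for all lines by Lemma~\ref{lem:lines}\,(1).

A congruence modulo $\Z[1/w]$ determines the $\ell$-primary part of a class in $\Q/\Z$ for every prime $\ell\nmid w$. By Lemma~\ref{lem:lines}\,(2), every prime is covered.
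\end{proof}

\subsection{Homeomorphism and diffeomorphism}
The next lemma is a form of Kruggel's reduction of the homeomorphism invariants~\cite{Kr}. We include a proof.

\begin{lem}\label{lem:gauss}
For manifolds of a fixed odd type $r$, the invariants $s_2$ and $s_3$ determine $28s_1$.
\end{lem}

\begin{proof}
By surgery, we may assume that $W_0\to B\mathrm{Spin}\times\C P^\infty$ is $4$-connected. Then $H_3(W_0)=0$. So $F=H^4(W_0,M)$ is a nondegenerate lattice with dual $F^*=H^4(W_0)$, and $F^*/F=H^4(M)$.

The spin class $\omega=p_1/2\in F^*$ is characteristic. Hence $\phi(x)=\frac12\langle x^2+\omega x\rangle\in\Q/\Z$ is well defined on $F^*/F$. Van der Blij's formula~\cite{vdB} states that
\[
|r|^{-1/2}\sum_{x\in F^*/F}e^{2\pi\ii\phi(x)}=e^{2\pi\ii(\sign W_0-\langle\omega^2\rangle)/8}=e^{-2\pi\ii\cdot28s_1}.
\]
We have $\phi(nx)=n\phi(x)+\binom n2\langle x^2\rangle$. Taking $n=|r|$, which is odd, gives $r\phi=0$. Thus $2\phi$ determines $\phi$.

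Since $z^2$ generates $F^*/F$, the function $2\phi$ depends only on $\langle z^4\rangle$ and $\langle z^2\omega\rangle$ modulo $\Z$. By~\eqref{eq:KS},
\[
\langle z^4\rangle\equiv2(s_3-4s_2),\qquad\langle z^2\omega\rangle\equiv\langle z^4\rangle-24s_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}\,(2) and~(3)]
Every line has $w\equiv d$ modulo $r$. So $d$ is prime to $r$ by Lemma~\ref{lem:lines}\,(2). Part~(1) gives $s_3-4s_2\equiv1/(2rw)$ modulo $\Z[1/w]$ for every line with $w\ne0$. Comparing primary parts, we find
\[
s_3-4s_2=\frac12+\frac{(2d)^*}r\in\Q/\Z ,
\]
where $(2d)^*$ is an inverse of $2d$ modulo $r$. Once $|r|$ and $s_2$ are given, knowing $s_3$ is therefore the same as knowing $d/r$ modulo $\Z$. Both claims now follow from Lemma~\ref{lem:gauss} and Theorems~\ref{thm:KS} and~\ref{Thm:A}.
\end{proof}

\begin{ex}
The positively curved space with $k=(35,21,-34)$ and $l=(12,10,0)$ has $r=-1289$ and
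\[
A=\begin{pmatrix}23&25&35\\9&11&21\\-46&-44&-34\end{pmatrix}.
\]
No line satisfies~(C); compare~\cite{CEZ}. The rows have $q=2826$. The first row has $w=20125$, which is prime to $6r$. Theorem~\ref{Thm:B} then gives
\[
s_2=\frac12+\frac23+\frac{969}{1289}=-\frac{631}{7734}\in\Q/\Z .
\]

For $\bar s$ we use the second row. After swapping $k$ with $l$, this means $a=(-9,-11,-21)$, $b=(-23,-25,-35)$ and $rw=-1289\cdot2079$. The regular terms of $\Delta$ for $i=1,2,3$ add up to $-2/3$, $-1850/11$ and $-458/7$, respectively. The terms at the primitive cube roots of unity have simple poles, which cancel and leave $80/21$. Hence $\Delta=-17746/77$, and
\[
\bar s=\frac1{224}\Bigl(-\frac{73947}{77\cdot1289}-\frac{17746}{77}+1\Bigr)=-\frac{5299}{5156}.
\]
\end{ex}

\section{Moving the circle in a two-torus}\label{sec:torus}

\subsection{Null directions}
Let $\cV$ be the quotient of $\cP\otimes\C$ by the line through $(1,1,1;1,1,1)$. On this four-dimensional space, $r=(\delta(l)-\delta(k))/6$ is a nondegenerate quadratic form. For each $\tau\in S_3$, the equations $k_i=l_{\tau(i)}$ define a totally isotropic plane $\cV_\tau$.

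Fix an admissible $p$. A \emph{null direction} at $p$ is a vector $n$, nonzero in $\cV$, with $r(n)=0$ and $n\perp p$. Then
\begin{equation}\label{eq:null}
r(xp+yn)=r(p)\,x^2 .
\end{equation}
Regard the $A_{ij}$ as linear forms on $\cV$, and put
\[
N_\tau(n)=A_{1\tau(1)}(p)\,A_{2\tau(2)}(n)-A_{2\tau(2)}(p)\,A_{1\tau(1)}(n).
\]
This vanishes if and only if the span of $p$ and $n$ meets $\cV_\tau$ nontrivially. By~\eqref{eq:null}, that happens if and only if $n\in\cV_\tau$. We call $n$ \emph{regular} if $N_\tau(n)\ne0$ for all $\tau$.

\begin{lem}\label{lem:conic}
There is a sequence of regular null directions $n\in\cP$ at $p$ that tends to infinity in $\cV$. If no $A_{ij}(p)$ vanishes, we can arrange that $\gcd(N_\tau(n),N_{\tau'}(n))$ stays bounded whenever $\tau$ and $\tau'$ differ by a transposition.
\end{lem}

\begin{proof}
The form $r$ is nondegenerate on the three-dimensional space $p^\perp$. So the null directions form a smooth conic, which meets each $\cV_\tau$ in exactly one point. These points are rational. Hence the conic, with one point removed, has a parametrisation $n(v)=n_0+vn_1+v^2n_2$, where the $n_i\in\cP$ are linearly independent in $\cV$. We let $v\in\Z$ tend to infinity. Only finitely many $n(v)$ fail to be regular.

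Suppose that $\tau\ne\tau'$ both send $i$ to $j$. Then $\cV_\tau\cap\cV_{\tau'}$ is spanned by $(e_i,e_j)$, and
\[
r\bigl(p+t(e_i,e_j)\bigr)=r(p)-tA_{ij}(p).
\]
If $A_{ij}(p)\ne0$, this vector is not a null direction at $p$. Then the integer polynomials $N_\tau(n(v))$ and $N_{\tau'}(n(v))$ have no common complex root, so the greatest common divisor of their values is bounded.
\end{proof}

\subsection{A fixed base orbifold}
Let $n=(k',l')\in\cP$ be a regular null direction. We let $T=S^1\times S^1$ act on $SU(3)$, the first factor with parameters $p$ and the second with parameters $n$. The two basic characters of $T$ are written additively as $x$ and $y$. The weights on the left and on the right are $K_i=k_ix+k_i'y$ and $L_j=l_jx+l_j'y$.

An element $\gamma\in T$ has a fixpoint if and only if its left and right diagonal matrices are conjugate. Equivalently, it lies in one of the groups
\[
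\Gamma_\tau=\bigcap_i\ker(K_i-L_{\tau(i)}),\qquad |\Gamma_\tau|=|N_\tau(n)| .
\]
Thus $Z=SU(3)/T$ is a $6$-orbifold. The eigenvalues of the diagonal matrices give three possibilities for a nonempty $Z^\gamma$.
\begin{enumerate}
\item[(a)] If they are distinct, $Z^\gamma$ is a point.
\item[(b)] If exactly two coincide, $Z^\gamma=\{|g_{ij}|=1\}/T$ for some $i,j$. This is two-dimensional, and it is the transverse zero set of the other two entries of the $j$-th column.
\item[(c)] If all coincide, $Z^\gamma=Z$.
\end{enumerate}
In cases (b) and (c), $\gamma$ lies in $\Gamma_\tau\cap\Gamma_{\tau'}$ for some $\tau,\tau'$ that differ by a transposition.

We also write $x,y\in H^2(Z;\Q)$ for the Chern classes of the two characters. In the spectral sequence for $H_T^*(SU(3);\Q)$, the generator of degree three transgresses to $\pm(\sigma_2(K)-\sigma_2(L))$; see~\cite{E2}. By~\eqref{eq:null}, this is $\pm rx^2$. Hence $x^2=0$, the space $H^2(Z;\Q)$ has basis $x,y$, and $H^4(Z;\Q)$ has basis $xy,y^2$. Poincar\'e duality gives
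\[
V:=\int_Zxy^2\ne0 .
\]

Stably, $TZ$ is the sum of the line bundles of weights $K_i-K_j$ for $i<j$. These weights add up to $2(K_1-K_3)$, so $Z$ is spin. Moreover,
\[
p_1(Z)=\alpha\,xy+\beta\,y^2,\qquad\text{where }\alpha\in\Z\text{ and }\beta=\delta(k')=\delta(l').
\]

Put $N=\prod_\tau|N_\tau(n)|$ and $e_t=y-tx$ for $t\in N\Z$. The kernel of $e_t$ is the circle with parameters $p+tn$. On each $\Gamma_\tau$, the character $e_t$ agrees with $e_0$, which is injective there because $p$ is admissible. So $p+tn$ is admissible. If $T$ acts on $D^2$ by $e_t$, then
\[
W_t=(SU(3)\times D^2)/T
\]
is an orbifold disc bundle over $Z$ with boundary $E_{p+tn}$. We orient $Z$ so that this holds with orientations. The choice does not depend on $t$.

The spin structure of $Z$ and the complex structure of the fibres define a spin$^c$ structure on $W_t$ with $c=e_t$. The radial vector field trivialises its determinant line on the boundary. The class $z=x$ extends $u$.

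The next lemma adapts the treatment of circle bundles in~\cite{KS2} to orbifolds.

\begin{lem}\label{lem:ind2}
There are a metric and a spin$^c$ connection on $W_t$, as in Proposition~\ref{prop:orb}, such that $\ind D_{W_t}=0$. The boundary metric is joined to $g_{p+tn}$ through metrics without harmonic spinors.
\end{lem}

\begin{proof}
Let $g_Z$ be the metric induced by the bi-invariant one. A six-dimensional subspace of $\mathfrak{su}(3)$ is not abelian, so $\scal_Z>0$ by O'Neill's formula. We can write $g_{p+tn}=g_Z+\varphi^2\theta^2$, with a connection form $\theta$ and a positive function $\varphi$ on $Z$.

The Cheeger deformations $g_Z+\varphi^2(1+\lambda\varphi^2)^{-1}\theta^2$, for $\lambda\ge0$, have nonnegative curvature. As $\lambda\to\infty$, their fibre length is a constant multiple of $\lambda^{-1/2}(1+O(\lambda^{-1}))$ in $C^2$. Interpolating to a constant fibre length keeps the scalar curvature within $O(\lambda^{-1})$ of $\scal_Z$. We may therefore use $g_Z+\epsilon^2\theta^2$ as boundary metric, for any small $\epsilon>0$.

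Choose a smooth concave function $f_0$ on $[0,2]$ that equals $\sin$ near $0$ and $1$ near $2$, with $f_0''<0$ wherever $0<f_0'<1$. Put $f(\rho)=\epsilon f_0(\rho/\epsilon)$, and give $W_t$ the metric $g_Z+d\rho^2+f^2\theta^2$. Its scalar curvature is $\scal_Z+2G+O(\epsilon^2)$, where $G=-f''/f\ge0$.

In the radial trivialisation, the forms
\[
\ii\bigl(\eta+(1-\eta)f'\bigr)\theta,\qquad0\le\eta\le1,
\]
define smooth connections on the determinant line. The vertical part of their curvature has norm $(1-\eta)G$, and the remaining part is $O(\eta+f')$. The term of order zero in the Lichnerowicz formula is therefore at least
\[
\tfrac14\scal_Z+\tfrac\eta2\,G-C(\eta+f'+\epsilon^2),
\]
with $C$ independent of $\eta$ and $\epsilon$.

Fix $\eta>0$ with $3C\eta<\frac14\min\scal_Z$. For small $\epsilon$, the expression above is positive where $f'\le\eta$. Where $f'\ge\eta$, we have $G\ge\mathrm{const}\cdot\epsilon^{-2}$, so it is positive there as well. Hence the index vanishes for this connection.

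On the collar, $f'=G=0$. So the same estimate shows that the boundary operator stays invertible while $\eta$ decreases to $0$. The index does not change, and for $\eta=0$ the connection is trivial on the collar.
\end{proof}

\begin{prop}\label{prop:affine}
On $N\Z$, the function $t\mapsto\bar s(E_{p+tn},g_{p+tn})$ is affine. There is a positive multiple $N'$ of $N$ such that $E_{p+tn}$ is diffeomorphic to $E_p$ for all $t\in N'\Z$.
\end{prop}

\begin{proof}
We go through the terms of Proposition~\ref{prop:orb} for $W_t$. The index vanishes by Lemma~\ref{lem:ind2}. The intersection form of $W_t$ is $(\chi,\chi')\mapsto\int_Ze_t\chi\chi'$ on $H^2(Z;\Q)$. It is nondegenerate of rank two and $x$ is isotropic, so $\sign W_t=0$.

We have $p_1(W_t)=p_1(Z)+e_t^2$. Monomials divisible by $z^2=x^2$ vanish. For a monomial divisible by $e_t$, we have $\langle e_t\chi\rangle=\int_Z\chi$, and this is affine in $t$ because $x^2=0$. The only remaining monomial is $p_1(Z)^2$. Since
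\[
p_1(Z)=e_t\cdot\bigl(\beta y+(\alpha+t\beta)x\bigr),
\]
its value is
\begin{equation}\label{eq:main}
\langle p_1(Z)^2\rangle=\int_Zp_1(Z)(\beta y+\alpha x)+t\,\beta^2V .
\end{equation}

For $\gamma\ne1$ we have $W_t^\gamma=Z^\gamma$. Its normal bundle is the normal bundle in $Z$ plus the line bundle of weight $e_t$. The element $\gamma$ acts on this line by a number $\zeta_\gamma\ne1$ that does not depend on $t\in N\Z$. So each Lefschetz integrand is a class independent of $t$, multiplied by
\begin{equation}\label{eq:factor}
\frac1{1-\zeta_\gamma^{-1}e^{-e_t}}\qquad\text{or}\qquad\frac{1+\zeta_\gamma^{-1}e^{-e_t}}{1-\zeta_\gamma^{-1}e^{-e_t}} .
\end{equation}
Again this is affine in $t$.

Thus the right hand sides of~\eqref{eq:orb1} and~\eqref{eq:orb2} are affine on $N\Z$. They take rational values, so they are constant modulo $\Z$ on some $N'\Z$. As $r(p+tn)=r(p)$, Theorem~\ref{thm:KS} finishes the proof.
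\end{proof}

\subsection{The slope}
It remains to find a null direction for which the affine function is not constant.

\begin{prop}\label{prop:slope}
Assume that no $A_{ij}(p)$ vanishes. Along the sequence of Lemma~\ref{lem:conic}, we have $\beta\to\infty$, and the slope of $t\mapsto\bar s(E_{p+tn},g_{p+tn})$ is
\[
V\Bigl(\frac{\beta^2}{896}+O(\beta)\Bigr),
\]
where the implied constant depends only on $p$. In particular, the slope is eventually nonzero.
\end{prop}

\begin{proof}
The form $\delta(k)+\delta(l)$ is positive definite on the real points of $\cV$, and its value at $n$ is $2\beta$. Hence $\beta\to\infty$ and $A_{ij}(n)^2=O(\beta)$.

The leading term comes from~\eqref{eq:main}. The other monomials in the bracket of~\eqref{eq:orb1} give fixed multiples of $\int_Ze_tp_1(Z)$ and $\int_Ze_t^3$. Their slopes are $-\beta V$ and $-3V$.

Strata of type (a) contribute constants. By Lemma~\ref{lem:conic}, the elements $\gamma$ of types (b) and (c) are bounded in number and in order. So the trigonometric coefficients in their integrands are bounded.

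For type (b), the expressions~\eqref{eq:factor} show that the slope is a bounded multiple of $\int_{Z^\gamma}x$. If $\{i,i',i''\}=\{1,2,3\}$, the description of $Z^\gamma$ as a zero set gives
\[
\int_{Z^\gamma}x=\pm\int_Zx\,(K_{i'}-L_j)(K_{i''}-L_j)=\pm A_{i'j}(n)\,A_{i''j}(n)\,V=V\cdot O(\beta).
\]
For type (c), the slope is a combination of $\int_Zxy^2=V$ and $\int_Zx\,p_1(Z)=\beta V$ with bounded coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Let $E=E_p$, and choose a regular null direction $n\in\cP$. The numbers $A_{ij}(p)$ and $A_{ij}(n)$ cannot both vanish, since then $N_\tau(n)=0$ whenever $\tau(i)=j$. So for all but finitely many $t$, no entry of $A(p+tn)$ is zero. By Proposition~\ref{prop:affine}, we may therefore assume that no $A_{ij}(p)$ vanishes.

Now choose $n$ with nonzero slope, using Proposition~\ref{prop:slope}, and put $p_j=p+jN'n$. The spaces $E_{p_j}$ are diffeomorphic to $E$, and $|\bar s(E_{p_j},g_{p_j})|\to\infty$.

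The normal metrics have nonnegative sectional curvature. Their Ricci curvature is positive, because a nonzero element of $\mathfrak{su}(3)$ cannot commute with a seven-dimensional subspace. On the space of metrics satisfying either curvature condition, $|\bar s|$ is locally constant and invariant under diffeomorphisms. It therefore descends to a locally constant function on the moduli space, and we have shown that this function takes infinitely many values.
\end{proof}

\end{document}
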